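\documentclass[leqno,english]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[WKB analysis by Fourier majorants]{WKB analysis of generalized
derivative nonlinear Schr\"odinger equations by Fourier majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Carles and Gallo on the
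semi-classical limit of derivative nonlinear Schr\"odinger equations with
analytic data. When the supremum in time is taken frequency by frequency, as in
the work of Duchon and Robert on vortex sheets, the phase/amplitude system can be
treated as a semilinear equation. One contraction estimate then yields the
solution, the corrector and the error bounds, with no energy estimate.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}
Let $f$ and $g$ be real polynomials vanishing at the origin. This note is about
the behaviour as $\eps\to0$ of the solution to
\begin{equation}\label{eq:nls}
i\eps\p_tu^\eps+\frac{\eps^2}{2}\p_x^2u^\eps
+i\frac\eps2\p_x\big(g(|u^\eps|^2)u^\eps\big)-f(|u^\eps|^2)u^\eps=0,
\qquad u^\eps_{\mid t=0}=a_0^\eps e^{i\phi_0^\eps/\eps},
\end{equation}
on $[0,T]\times\R$, with $T$ independent of $\eps$. Throughout, phases are
real-valued and amplitudes are complex-valued. We fix an integer $\sigma\ge1$
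such that $s^\sigma$ divides $f(s)$. The model case is $f(s)=\lambda s^\sigma$,
$g(s)=\alpha s^\gamma$.

\subsection{Formal limit: phase and amplitude}
Following Grenier \cite{Gr}, we seek $u^\eps=a^\eps e^{i\phi^\eps/\eps}$.
Substitution shows that \eqref{eq:nls} holds as soon as
$U^\eps=(\phi^\eps,a^\eps)$ solves
\begin{equation}\label{eq:sys}
\p_tU^\eps=\eps LU^\eps+N(U^\eps),\qquad
U^\eps_{\mid t=0}=U_0^\eps=(\phi_0^\eps,a_0^\eps),
\end{equation}
where $L(\phi,a)=(0,\frac i2\p_x^2a)$, and $N=(N_{\rm ph},N_{\rm am})$ is given by
\begin{equation}\label{eq:N}
\begin{aligned}
N_{\rm ph}(\phi,a)&=-\tfrac12(\p_x\phi)^2-\tfrac12g(|a|^2)\p_x\phi-f(|a|^2),\\
N_{\rm am}(\phi,a)&=-\p_x\phi\,\p_xa-\tfrac12a\,\p_x^2\phi
-\tfrac12\p_x\big(g(|a|^2)a\big).
\end{aligned}
\end{equation}
The expected limit $U=(\phi,a)$ is the solution to
\begin{equation}\label{eq:lim}
\p_tU=N(U),\qquad U_{\mid t=0}=U_0=(\phi_0,a_0).
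\end{equation}
In the variables $\rho=|a|^2$ and $v=\p_x\phi$, this is a system of Euler type.
Its characteristic speeds are real only where
$\rho^2g'(\rho)^2+2\rho vg'(\rho)+4\rho f'(\rho)\ge0$, so it need not be
hyperbolic.

\subsection{Rigorous limit: earlier work and function spaces}
In Sobolev spaces, the limit was justified by Grenier \cite{Gr} for $g=0$ and
$f'>0$. The case $g\ne0$ was treated in \cite{DLT,DL}, under sign conditions on
the solution which guarantee hyperbolicity. In the elliptic regime, results of
M\'etivier \cite{Me} show that analyticity is essentially unavoidable. For
analytic data and $g=0$, the limit is due to G\'erard \cite{Ge} and Thomann
\cite{Th}. Carles and Gallo \cite{CG} covered \eqref{eq:nls} with no sign
condition. They extended their method to higher dimensions and non-elliptic
operators in \cite{CG2}, and Ferriere \cite{Fe} used the same framework for a
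logarithmic nonlinearity.

The results of \cite{CG} are expressed in the spaces $\cH_w^s$ of Ginibre and
Velo \cite{GV}, whose norm is
\[
\|\psi\|_{\cH_w^s}=\big\|\jb\xi^se^{w\jb\xi}\hat\psi\big\|_{L^2(\R)},\qquad
\jb\xi=\sqrt{1+\xi^2},\qquad
\hat\psi(\xi)=\frac1{\sqrt{2\pi}}\int_\R e^{-ix\xi}\psi(x)\,dx.
\]
Given $w_0,M>0$ and $T<w_0/M$, put $w(t)=w_0-Mt$. Let $Y^s_{w,T}$ consist of the
functions $\psi(t,x)$ for which $\jb\xi^se^{w(t)\jb\xi}\hat\psi$ belongs to
$C([0,T];L^2)$ and
\[
\tn\psi_{s,T}^2:=\max\Big(\sup_{0\le t\le T}\|\psi(t)\|_{\cH^s_{w(t)}}^2,\
2M\int_0^T\|\psi(t)\|^2_{\cH^{s+1/2}_{w(t)}}dt\Big)<\infty.
\]
Data and solutions are taken respectively in
\[
D^s=\cH_{w_0}^{s+1}\times\cH_{w_0}^s\qquad\text{and}\qquad
X^s_{w,T}=Y^{s+1}_{w,T}\times Y^s_{w,T}.
\]
The norm of a pair is always the sum of the norms of its components. Since
$w(T)>0$, elements of $X^s_{w,T}$ are continuous in time with values in every
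Sobolev space. For them, the distributional, classical and Duhamel formulations
of \eqref{eq:sys} are therefore equivalent.

\subsection{Main results}
The four statements below contain those of \cite{CG}, and carry the same
numbers. They are stated there for $\ell>1$ and monomials $f,g$.

\begin{theorem}\label{th:wp}
For $\ell\ge1$ and $R>0$, there is $M(\ell,R)>0$, nondecreasing in $\ell$, with
the following property. Let $w_0>0$, $M\ge M(\ell,R)$ and $0<T<w_0/M$. If
$\eps\in[0,1]$ and $\|U_0^\eps\|_{D^\ell}\le R$, then \eqref{eq:sys} has exactly
one solution in $X^\ell_{w,T}$, and
\begin{equation}\label{eq:bounds}
\tn{\phi^\eps}_{\ell+1,T}^2\le4\|\phi_0^\eps\|^2_{\cH^{\ell+1}_{w_0}}
+\|a_0^\eps\|_{\cH^\ell_{w_0}}^{4\sigma},\qquad
\tn{a^\eps}_{\ell,T}^2\le2\|a_0^\eps\|_{\cH^\ell_{w_0}}^2.
\end{equation}
\end{theorem}

The case $\eps=0$ provides the solution $U$ to \eqref{eq:lim}. One more derivative
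on $U_0$ gives a rate of convergence.

\begin{theorem}\label{th:first}
Let $w_0>0$ and $\ell\ge1$. Assume that $\|U_0\|_{D^{\ell+1}}\le R$ and
$\|U_0^\eps\|_{D^\ell}\le R$ for $\eps\in(0,1]$, and set
$r_0^\eps=\|U_0^\eps-U_0\|_{D^\ell}$. If $M\ge M(\ell+1,R)$ and $0<T<w_0/M$, then
\[
\tn{\phi^\eps-\phi}_{\ell+1,T}+\tn{a^\eps-a}_{\ell,T}\le C(r_0^\eps+\eps),
\]
with $C$ independent of $\eps\in(0,1]$.
\end{theorem}

\begin{corollary}\label{cor:quad}
If in addition $r_0^\eps\to0$ as $\eps\to0$, then
\[
|u^\eps|^2\to|a|^2\quad\text{and}\quad
\IM(\eps\bar u^\eps\p_xu^\eps)\to|a|^2\p_x\phi
\quad\text{in }L^\infty([0,T];L^1\cap L^\infty(\R)).
\]
\end{corollary}

Because the phase is divided by $\eps$, describing $u^\eps$ itself requires the
next term $U_1=(\phi_1,a_1)$ of the expansion. It is defined by
\begin{equation}\label{eq:cor}
\p_tU_1=N'(U)U_1+LU,\qquad U_{1\mid t=0}=U_{10}=(\phi_{10},a_{10}),
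\end{equation}
where $N'$ is the differential of $N$ over $\R$. With $\rho=|a|^2$ and
$\rho_1=2\RE(\bar aa_1)$, the two equations read
\begin{align*}
&\p_t\phi_1+\big(\p_x\phi+\tfrac12g(\rho)\big)\p_x\phi_1
+\big(\tfrac12g'(\rho)\p_x\phi+f'(\rho)\big)\rho_1=0,\\
&\p_ta_1+\p_x\phi\,\p_xa_1+\p_x\phi_1\p_xa+\tfrac12a_1\p_x^2\phi
+\tfrac12a\,\p_x^2\phi_1\\
&\hspace{4cm}+\tfrac12\p_x\big(g(\rho)a_1+g'(\rho)\rho_1a\big)=\tfrac i2\p_x^2a.
\end{align*}

\begin{theorem}\label{th:wf}
Let $w_0>0$ and $\ell\ge1$. Assume that $\|U_0\|_{D^{\ell+2}}\le R$,
$U_{10}\in D^{\ell+1}$ and $\|U_0^\eps\|_{D^\ell}\le R$ for $\eps\in(0,1]$, and set
$r_1^\eps=\|U_0^\eps-U_0-\eps U_{10}\|_{D^\ell}$. If $M\ge M(\ell+2,R)$ and
$0<T<w_0/M$, then \eqref{eq:cor} has exactly one solution in $X^{\ell+1}_{w,T}$,
and
\begin{gather}
\tn{\phi^\eps-\phi-\eps\phi_1}_{\ell+1,T}+\tn{a^\eps-a-\eps a_1}_{\ell,T}
\le C(r_1^\eps+\eps^2),\label{eq:second}\\
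\big\|u^\eps-ae^{i\phi_1}e^{i\phi/\eps}\big\|_{L^\infty([0,T];L^2\cap L^\infty(\R))}
\le C\Big(\frac{r_1^\eps}\eps+\eps\Big),\label{eq:wave}
\end{gather}
with $C$ independent of $\eps\in(0,1]$. In particular, the last error tends to
zero when $r_1^\eps=o(\eps)$.
\end{theorem}

In \cite{CG,CG2}, the system \eqref{eq:sys} is treated as quasilinear. It is
solved by an iteration, each step of which involves a transport equation with
variable coefficients and a Schr\"odinger equation with a complex potential. The
iterates, their differences, the corrector and the two errors are then controlled
in turn by energy estimates, in which a gain of half a derivative is matched with
six multilinear bounds.

We use instead a norm in which integration in time gains a full derivative, with
a small constant. This norm only sees the modulus of the Fourier transform, so
the group $e^{\eps tL}$ has no effect on it. The whole of $N$ can then be put in
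the source term of Duhamel's formula, and the three theorems are read off from one
inequality, \eqref{eq:key} below. Half derivatives play no part in the nonlinear
analysis. We let the radius of analyticity decrease at speed $M/4$ rather than
$M$, and the unused decay gives the time integral in $\tn\cdot_{s,T}$.

Majorizing a weighted Fourier transform uniformly in time, so that products become
convolutions and the Duhamel integral gains a derivative, is an idea of Duchon and
Robert \cite{DR}; see also \cite{BSW}. They work in the Wiener algebra, with small
data and a growing radius. Time norms taken before the sum over frequencies are
also familiar from Chemin and Lerner \cite{CL}, and a Cauchy--Kovalevskaya argument
on the Fourier side with a shrinking radius appears in \cite{CGP}. Our contribution
is to show that an $L^2$ version of this device replaces the whole scheme of
\cite{CG}, with no loss in the conclusions. No result from these papers is used
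in the proofs.

\section{Well-posedness}\label{sec:wp}

Let $0\le T<w_0/M$ and $\mu=M/4$. Define the \emph{majorant} of $\psi(t,x)$, and
the associated norms, by
\begin{equation}\label{eq:maj}
\psi^*(\xi)=\sup_{0\le t\le T}e^{(w_0-\mu t)\jb\xi}|\hat\psi(t,\xi)|,\qquad
\|\psi\|_s=\|\jb\xi^s\psi^*\|_{L^2(\R)}\quad(s\ge0).
\end{equation}
Let $E^s$ be the space of those $\psi$ for which $\hat\psi$ is measurable,
continuous in $t$ for almost every $\xi$, and $\|\psi\|_s<\infty$. It is isometric
to $L^2(\R;C([0,T]))$, hence complete. Clearly
\begin{equation}\label{eq:obvious}
\|\bar\psi\|_s=\|\psi\|_s,\qquad\|\p_x\psi\|_s\le\|\psi\|_{s+1}.
\end{equation}
We write $Z^s$ for the real Banach space of pairs $(\phi,a)\in E^{s+1}\times E^s$
with $\phi$ real-valued. The solution to $\p_tV=\eps LV+F$, $V_{\mid t=0}=V_0$, is
\[
V=e^{\eps tL}V_0+K_\eps F,\qquad
K_\eps F(t)=\int_0^te^{\eps(t-\tau)L}F(\tau)\,d\tau,
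\]
where $e^{\eps tL}$ is the Fourier multiplier
$\operatorname{diag}(1,e^{-i\eps t\xi^2/2})$.

\begin{lemma}\label{lem}
Let $\ell\ge1$ and $\eps\in[0,1]$.
\begin{enumerate}
\item[(i)] $E^\ell\subset Y^\ell_{w,T}$, and
$\tn\psi_{\ell,T}^2\le\frac43\|\psi\|_\ell^2$.
\item[(ii)] $\|e^{\eps tL}V_0\|_{Z^\ell}\le\|V_0\|_{D^\ell}$ and
$\|K_\eps F\|_{Z^\ell}\le\mu^{-1}\|F\|_{Z^{\ell-1}}$. Both bounds hold for each
component separately.
\item[(iii)] $\|\psi\chi\|_s\le2^{\ell+1}\|\psi\|_\ell\|\chi\|_s$ for
$0\le s\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, continuity in time follows by dominated convergence.

(i) We have $e^{w(t)\jb\xi}|\hat\psi(t,\xi)|\le e^{-3\mu t\jb\xi}\psi^*(\xi)$, and
$2M\int_0^\infty\jb\xi e^{-6\mu t\jb\xi}dt=\frac43$.

(ii) The diagonal entries of the multiplier have modulus one. This gives the first
bound, and reduces the second to the fact that for each component $\psi$ of $F$,
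\[
e^{(w_0-\mu t)\jb\xi}\int_0^t|\hat\psi(\tau,\xi)|\,d\tau
\le\psi^*(\xi)\int_0^te^{-\mu(t-\tau)\jb\xi}d\tau\le\frac{\psi^*(\xi)}{\mu\jb\xi}.
\]

(iii) Since $\jb\xi\le\jb{\xi-\eta}+\jb\eta$ and $w_0-\mu t\ge0$, we have
$(\psi\chi)^*\le(2\pi)^{-1/2}\,\psi^*\ast\chi^*$. The rest is the usual proof of
the product rule in Sobolev spaces. According to which of $\jb\eta$ and
$\jb{\xi-\eta}$ is larger,
\[
\jb\xi^s\le2^s\big(\jb\eta^s+\jb{\xi-\eta}^\ell\jb\eta^{s-\ell}\big),
\]
so Young's inequality gives
\[
\|\psi\chi\|_s\le\frac{2^s}{\sqrt{2\pi}}\Big(\|\psi^*\|_{L^1}\|\chi\|_s
+\|\psi\|_\ell\,\big\|\jb\cdot^{s-\ell}\chi^*\big\|_{L^1}\Big).
\]
As $\|\jb\cdot^{-\ell}\|_{L^2}\le\sqrt\pi$, the Cauchy--Schwarz inequality bounds
the two $L^1$ norms by $\sqrt\pi\|\psi\|_\ell$ and $\sqrt\pi\|\chi\|_s$.
\end{proof}

Let $V=(\phi,a)\in Z^\ell$, and expand \eqref{eq:N} by the Leibniz rule. Each term
of $N_{\rm ph}(V)$ is a constant times a product of factors
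$\p_x\phi,a,\bar a\in E^\ell$. Each term of $N_{\rm am}(V)$ is such a product times
exactly one of $\p_x^2\phi,\p_xa,\p_x\bar a\in E^{\ell-1}$. By \eqref{eq:obvious} and
Lemma~\ref{lem}(iii) with $s=\ell$ and $s=\ell-1$, the map
\[
N:Z^\ell\to Z^{\ell-1}
\]
is therefore a polynomial, that is, a finite sum of bounded $\R$-multilinear maps
evaluated on the diagonal. Their bounds depend only on $f,g,\ell$, and are
nondecreasing in $\ell$. In particular, $N'$ and $N''$ are bounded on the ball
\[
B^\ell=\{V\in Z^\ell:\ \|V\|_{Z^\ell}\le2R\}.
\]
Moreover, every term of $N_{\rm am}$ involves $a$, and every term of $N_{\rm ph}$
contains the factor $\p_x\phi$ or $|a|^{2\sigma}$. So there is $A=A(\ell,R)>0$,
nondecreasing in $\ell$ and independent of $w_0,M,T$, such that for $V\in B^\ell$,
\begin{gather}
\|N'(V)\|_{Z^\ell\to Z^{\ell-1}}\le A,\label{eq:dN}\\
\|N_{\rm am}(V)\|_{\ell-1}\le A\|a\|_\ell,\qquad
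\|N_{\rm ph}(V)\|_\ell\le A\big(\|\phi\|_{\ell+1}+\|a\|_\ell^{2\sigma}\big).
\label{eq:comp}
\end{gather}
We set $M(\ell,R)=32\sigma A$. For $M\ge M(\ell,R)$, we have
$\kappa:=A/\mu\le1/(8\sigma)$, and Lemma~\ref{lem}(ii) and \eqref{eq:dN} give
\begin{equation}\label{eq:key}
\|K_\eps N'(V)\|_{Z^\ell\to Z^\ell}\le\tfrac12
\qquad\text{for all }V\in B^\ell,\ \eps\in[0,1].
\end{equation}
Since $B^\ell$ is convex, $K_\eps N$ is $\frac12$-Lipschitz on $B^\ell$.

\begin{proof}[Proof of Theorem~\ref{th:wp}]
\textbf{First step: existence.} The map
\[
V\mapsto e^{\eps tL}U_0^\eps+K_\eps N(V)
\]
is $\frac12$-Lipschitz on $B^\ell$, and sends $0$ to a point of norm at most $R$.
It thus maps $B^\ell$ into itself, and has a unique fixed point $U^\eps\in B^\ell$.
This is a solution to \eqref{eq:sys}, and it lies in $X^\ell_{w,T}$ by
Lemma~\ref{lem}(i).

\smallskip\noindent\textbf{Second step: the bounds.} By Lemma~\ref{lem}(ii) and
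\eqref{eq:comp},
\[
(1-\kappa)\|a^\eps\|_\ell\le\|a_0^\eps\|_{\cH^\ell_{w_0}},\qquad
(1-\kappa)\|\phi^\eps\|_{\ell+1}\le\|\phi_0^\eps\|_{\cH^{\ell+1}_{w_0}}
+\kappa\|a^\eps\|_\ell^{2\sigma}.
\]
Bernoulli's inequality gives $(1-\kappa)^{-2}\le\frac43$ and
$(1-\kappa)^{-4\sigma}\le2$. Squaring and using Lemma~\ref{lem}(i), we find
\[
\tn{a^\eps}^2_{\ell,T}\le\tfrac{16}9\|a_0^\eps\|^2_{\cH^\ell_{w_0}},\qquad
\tn{\phi^\eps}^2_{\ell+1,T}\le\tfrac{32}9\Big(\|\phi_0^\eps\|^2_{\cH^{\ell+1}_{w_0}}
+2\kappa^2\|a_0^\eps\|^{4\sigma}_{\cH^\ell_{w_0}}\Big),
\]
which implies \eqref{eq:bounds}.

\smallskip\noindent\textbf{Third step: uniqueness in $X^\ell_{w,T}$.} Consider two
solutions in $X^\ell_{w,T}$ with the same data, and let $\delta=w(T)/2$. Each of
their components $\psi$ lies in $C([0,T];\cH^s_\delta)$ for all $s\ge1$. So does
$\p_t\psi$, by the equation, because $\cH_\delta^s$ is an algebra
(Lemma~\ref{lem}(iii) with $T=0$ and $w_0=\delta$). Writing
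$\hat\psi(t)=\hat\psi(0)+\int_0^t\p_t\hat\psi$, we see that $\hat\psi$ is continuous
in $t$ for almost every $\xi$, and Minkowski's inequality gives
\[
\Big\|\jb\xi^se^{\delta\jb\xi}\sup_{0\le t\le T}|\hat\psi(t,\xi)|\Big\|_{L^2}
\le\|\psi(0)\|_{\cH^s_\delta}+\int_0^T\|\p_t\psi\|_{\cH^s_\delta}\,dt<\infty.
\]
Now replace $w_0$ by $\delta$ in \eqref{eq:maj}, and $[0,T]$ by a subinterval whose
left endpoint is taken as the origin of time. The $Z^\ell$ norms of both solutions
are then bounded by a number $R'$ which depends neither on the subinterval nor on
$\mu$. Replace $R$ by $R'$ and $M$ by $M'=M(\ell,R')$. If the subinterval is shorter
than $\delta/M'$ and the solutions agree at its left endpoint, they are fixed points
of the same contraction, by the first step, and so they agree on all of it. Finitely
many such subintervals cover $[0,T]$.
\end{proof}

\section{First order approximation}

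From now on, $C$ denotes constants independent of $\eps$. By \eqref{eq:obvious},
the operator $L$ is bounded from $Z^{s+1}$ to $Z^{s-1}$ for $s\ge1$. In view of
Lemma~\ref{lem}(ii), $K_\eps L$ loses only one derivative:
\begin{equation}\label{eq:KL}
\|K_\eps LV\|_{Z^s}\le\mu^{-1}\|V\|_{Z^{s+1}},\qquad s\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:first}]
Section~\ref{sec:wp} gives $U^\eps\in B^\ell$ and $U\in B^{\ell+1}\subset B^\ell$.
The difference $W=U^\eps-U$ solves
\begin{equation}\label{eq:W}
\p_tW=\eps LW+N(U^\eps)-N(U)+\eps LU.
\end{equation}
Duhamel's formula, \eqref{eq:key} and \eqref{eq:KL} yield
$\|W\|_{Z^\ell}\le r_0^\eps+\frac12\|W\|_{Z^\ell}+\eps\mu^{-1}\|U\|_{Z^{\ell+1}}$.
Hence
\begin{equation}\label{eq:West}
\|W\|_{Z^\ell}\le C(r_0^\eps+\eps),
\end{equation}
and Lemma~\ref{lem}(i) concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quad}]
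Since $w(T)>0$, Theorem~\ref{th:first} implies that $U^\eps\to U$ in
$C([0,T];H^2\times H^2)$. Thus $a^\eps$, $\p_xa^\eps$ and $\p_x\phi^\eps$ converge in
$L^2\cap L^\infty$, uniformly in time, and products of two or more of them or their
conjugates converge in $L^1\cap L^\infty$. It remains to write
\[
|u^\eps|^2=|a^\eps|^2,\qquad
\IM(\eps\bar u^\eps\p_xu^\eps)=|a^\eps|^2\p_x\phi^\eps
+\eps\IM(\bar a^\eps\p_xa^\eps).\qedhere
\]
\end{proof}

\section{Convergence of the wave function}

\begin{proof}[Proof of Theorem~\ref{th:wf}]
This time $U\in B^{\ell+2}\subset B^{\ell+1}$. In integral form, \eqref{eq:cor} is
\[
\big(I-K_0N'(U)\big)U_1=U_{10}+K_0LU.
\]
The right hand side belongs to $Z^{\ell+1}$ by \eqref{eq:KL}. The operator on the
left is invertible on $Z^{\ell+1}$, by \eqref{eq:key} with $\ell+1$ in place of
$\ell$. This gives a solution $U_1\in Z^{\ell+1}\subset X^{\ell+1}_{w,T}$. The
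difference of two solutions in $X^{\ell+1}_{w,T}$ solves $\p_tV=N'(U)V$ with zero
data. It vanishes by the third step of Section~\ref{sec:wp}, with $R'$ chosen to
bound $U$ and with the contraction $V\mapsto K_0N'(U)V$.

Let $W=U^\eps-U$ as before, and $W_1=W-\eps U_1$. Subtracting $\eps$ times
\eqref{eq:cor} from \eqref{eq:W}, we get
\[
\p_tW_1=\eps LW_1+N'(U)W_1+Q+\eps^2LU_1,\qquad Q=N(U+W)-N(U)-N'(U)W.
\]
Note that $r_0^\eps\le r_1^\eps+C\eps$ and $r_1^\eps\le C$. Since $N''$ is bounded on
$B^\ell$, Taylor's formula and \eqref{eq:West} give
\[
\|Q\|_{Z^{\ell-1}}\le C\|W\|_{Z^\ell}^2\le C(r_1^\eps+\eps)^2\le C(r_1^\eps+\eps^2).
\]
By Duhamel's formula, Lemma~\ref{lem}(ii), \eqref{eq:key} and \eqref{eq:KL},
\[
\|W_1\|_{Z^\ell}\le r_1^\eps+\tfrac12\|W_1\|_{Z^\ell}
+\mu^{-1}\big(\|Q\|_{Z^{\ell-1}}+\eps^2\|U_1\|_{Z^{\ell+1}}\big).
\]
Thus $\|W_1\|_{Z^\ell}\le C(r_1^\eps+\eps^2)$, and \eqref{eq:second} follows from
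Lemma~\ref{lem}(i).

We pass to the wave function as in \cite{CG}. The phases being real,
\[
\big|u^\eps-ae^{i\phi_1}e^{i\phi/\eps}\big|
\le|a^\eps-a|+\frac{|a|}{\eps}\,|\phi^\eps-\phi-\eps\phi_1|.
\]
Since $H^1(\R)\subset L^2\cap L^\infty$, the estimates \eqref{eq:West} and
\eqref{eq:second} bound the two terms in $L^\infty([0,T];L^2\cap L^\infty)$ by
$C(r_1^\eps+\eps)$ and $C(r_1^\eps+\eps^2)/\eps$ respectively. This proves
\eqref{eq:wave}.
\end{proof}

\begin{remark}
In \cite{CG}, as in the statements above, the time interval shrinks when more
regularity is required. This can be avoided. Let $k=1$ in Theorem~\ref{th:first}
and $k=2$ in Theorem~\ref{th:wf}, and replace the assumptions on $U_0$ and $M$ by
\[
U_0\in D^{\ell+k},\qquad\|U_0\|_{D^\ell}<R,\qquad M\ge M(\ell,R).
\]
For $1\le j\le k$ and $\theta>0$, insert the factor $(1+\theta|\xi|)^j$ in the
definitions of $\psi^*$ and of the norm of $D^\ell$. This turns $Z^\ell$ into
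$Z^{\ell+j}$, with an equivalent norm. The factor is even and submultiplicative, so
\eqref{eq:obvious}, Lemma~\ref{lem}(ii)--(iii) and hence \eqref{eq:key} hold with
the same constants. For $\theta$ small, the new norm of $U_0$ is still less than
$R$, by dominated convergence. It follows that $U\in Z^{\ell+k}$, and that
$I-K_0N'(U)$ is invertible on $Z^{\ell+1}$. The larger values of $M$ were used for
nothing else, so both theorems remain true.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BSW}
{\sc T.~Beck, P.~Sosoe, and P.~Wong}, {\em Duchon--Robert solutions for the
Rayleigh--Taylor and Muskat problems}, arXiv:1209.1113.

\bibitem{CG}
{\sc R.~Carles and C.~Gallo}, {\em WKB analysis of generalized derivative
nonlinear Schr\"odinger equations without hyperbolicity}, arXiv:1612.04149.

\bibitem{CG2}
{\sc R.~Carles and C.~Gallo}, {\em WKB analysis of non-elliptic nonlinear
Schr\"odinger equations}, arXiv:1811.07597.

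\bibitem{CGP}
{\sc J.-Y. Chemin, I.~Gallagher, and M.~Paicu}, {\em Global regularity for some
classes of large solutions to the Navier--Stokes equations}, Ann. of Math. (2),
173 (2011), pp.~983--1012.

\bibitem{CL}
{\sc J.-Y. Chemin and N.~Lerner}, {\em Flot de champs de vecteurs non
lipschitziens et \'equations de Navier--Stokes}, J. Differential Equations, 121
(1995), pp.~314--328.

\bibitem{DL}
{\sc B.~Desjardins and C.-K. Lin}, {\em On the semiclassical limit of the general
modified NLS equation}, J. Math. Anal. Appl., 260 (2001), pp.~546--571.

\bibitem{DLT}
{\sc B.~Desjardins, C.-K. Lin, and T.-C. Tso}, {\em Semiclassical limit of the
derivative nonlinear Schr\"odinger equation}, Math. Models Methods Appl. Sci., 10
(2000), pp.~261--285.

\bibitem{DR}
{\sc J.~Duchon and R.~Robert}, {\em Global vortex sheet solutions of Euler
equations in the plane}, J. Differential Equations, 73 (1988), pp.~215--224.

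\bibitem{Fe}
{\sc G.~Ferriere}, {\em WKB analysis of the logarithmic nonlinear Schr\"odinger
equation in an analytic framework}, arXiv:2011.12198.

\bibitem{Ge}
{\sc P.~G\'erard}, {\em Remarques sur l'analyse semi-classique de l'\'equation de
Schr\"odinger non lin\'eaire}, in S\'eminaire sur les \'Equations aux D\'eriv\'ees
Partielles, 1992--1993, \'Ecole Polytech., Palaiseau, 1993, Exp. No.~XIII.

\bibitem{GV}
{\sc J.~Ginibre and G.~Velo}, {\em Long range scattering and modified wave
operators for some Hartree type equations. III. Gevrey spaces and low dimensions},
J. Differential Equations, 175 (2001), pp.~415--501.

\bibitem{Gr}
{\sc E.~Grenier}, {\em Semiclassical limit of the nonlinear Schr\"odinger equation
in small time}, Proc. Amer. Math. Soc., 126 (1998), pp.~523--530.

\bibitem{Me}
{\sc G.~M\'etivier}, {\em Remarks on the well-posedness of the nonlinear Cauchy
problem}, in Geometric analysis of PDE and several complex variables, vol.~368 of
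Contemp. Math., Amer. Math. Soc., Providence, RI, 2005, pp.~337--356.

\bibitem{Th}
{\sc L.~Thomann}, {\em Instabilities for supercritical Schr\"odinger equations in
analytic manifolds}, J. Differential Equations, 245 (2008), pp.~249--280.

\end{thebibliography}

\end{document}
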